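\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}
\title{Noncritical functions of finite order by gluing on an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F30, 32E10, 32H02; 14H05}
\keywords{Riemann surface, noncritical function, finite order, Cousin problem}

\begin{abstract}
We give a short proof of the theorem of Forstneri\v c and Ohsawa that a
compact Riemann surface with one point removed carries a holomorphic
function of finite order without critical points. It consists of one
linear Cousin problem and one application of the inverse function theorem.
\end{abstract}
\maketitle

\section{The statement}
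Throughout, $X$ is a compact connected Riemann surface of genus $g$,
$x_0$ is a point of $X$, and $R=X\setminus\{x_0\}$. A holomorphic function
$f$ on $R$ has {\em finite order} if, in a local coordinate $z$ centered
at $x_0$, there are constants $\lambda,\mu>0$ with
\begin{equation}
\label{eq:fo}
   |f(z)|\le \lambda\exp |z|^{-\mu}
   \quad\text{for all small } z\ne 0.
\end{equation}
This property does not depend on the coordinate, since $\mu$ may be increased.

By a theorem of Gunning and Narasimhan \cite{GN}, any open Riemann surface
can be immersed holomorphically in $\C$. Forstneri\v c and Ohsawa
\cite[Theorem 1.1]{FO} showed that on $R$ the growth of the immersion
can be controlled.

\begin{theorem}
\label{T1}
For every $X$ and every $x_0\in X$ there is a holomorphic function $f$
of finite order on $R=X\setminus\{x_0\}$ such that $\d f$ has no zeros.
\end{theorem}

When $g\ge1$, no such $f$ is meromorphic at $x_0$
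\cite[Proposition 1.2]{FO}. For further work on immersions of restricted
growth, see John's thesis \cite{John}.

The proof in \cite{FO} first builds a zero-free 1-form of finite order
by means of the Oka principle. It then removes the winding numbers of this
form along a homology basis by algebraic de Rham theory, makes the periods
small by Mergelyan's theorem, and annihilates them within a family of
multipliers supplied by Runge's theorem. The method of period dominating
sprays \cite{AF} likewise works by solving nonlinear period equations.

Our purpose is to prove Theorem \ref{T1} without any of these steps.
We start from a meromorphic function $F$ and enclose the zeros and the pole
of $\d F$ in one disc. We look for $\d f$ in the form $(1+b)\,\d F$ outside
the disc and in the form $z^me^h\d z$ inside. Outside, exactness is a
{\em linear} condition on $b$, and there are no zeros if $b$ is small.
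Inside, the absence of zeros is automatic. It remains only to match the
two expressions on an annulus. No homology basis is chosen, and the only
approximation is the truncation of a Laurent series. The tools we use
instead are two textbook facts on Riemann surfaces, stated in
\S\ref{Prel}, and the inverse mapping theorems for Banach spaces.

Several of the ideas have precedents. Mart\'\i n, Umehara and Yamada
\cite{MUY}, following L\'opez, also perturb data built from the differential
of a function with a single pole; they remove discs around its critical
points and solve period equations. Approximating the logarithm of the
derivative is a standard way to approximate immersions; see the proof of
\cite[Proposition 3.1]{F2020}. Noncritical functions were constructed by
approximation and gluing in \cite{F2003}, where the gluing is by
composition and growth is not controlled. Solving a nonlinear gluing problem
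by a bounded Cousin operator and the implicit function theorem is a known
technique in the tradition of Cartan's lemma; see \cite[Lemma 3.2]{F2007}.
What we add is the matching problem just described, which to our knowledge
has not been used for Theorem \ref{T1}. None of the results of these papers
enters the proof.

\section{Preliminaries}
\label{Prel}
For a divisor $D$ on $X$, let $\cO_D$ be the sheaf of meromorphic
functions $s$ with $(s)\ge -D$. We use the following classical facts.
\begin{itemize}
\item[(A)] If $\deg D>2g-2$, then $H^1(X,\cO_D)=0$
\cite[Theorem 17.16]{Forster}. Hence, if two open sets cover $X$,
every section of $\cO_D$ over their intersection is a difference of
sections over the two sets.
\item[(B)] A noncompact simply connected Riemann surface is
biholomorphic to a disc or to $\C$ \cite[Theorem 27.9]{Forster}.
\end{itemize}

By the Riemann--Roch theorem there is a nonconstant meromorphic function
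$F$ on $X$ whose only pole is $x_0$. Let $d\ge1$ be the order of this pole,
and let $\Delta$ be the divisor of zeros of $\d F$.

The finite set $S=\{x_0\}\cup\operatorname{supp}\Delta$ lies in a domain
homeomorphic to an open disc: move $S$ into a coordinate disc by a
diffeomorphism of $X$, and take the preimage of that disc. By (B), this
domain has a holomorphic coordinate $z$ which maps it onto
$\{|z|<\rho\}$ for some $\rho\le\infty$, with $z(x_0)=0$. After rescaling
we have $\rho>1$ and $S\subset\{|z|<1\}$. Fix $r\in(1,\rho)$ and put
\[
   U=\{|z|<r\},\qquad Y=X\setminus\{|z|\le1\},\qquad
   W=U\cap Y=\{1<|z|<r\}.
\]
Then $X=U\cup Y$, and $\d F$ has neither zeros nor poles on $Y$.
We write $H^\infty(V)$ for the Banach algebra of bounded holomorphic
functions on an open set $V$, with the supremum norm $\|\cdot\|_V$.

\begin{proposition}
\label{P1}
There is a bounded linear operator $B\colon H^\infty(W)\to H^\infty(Y)$
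such that, for every $\varphi\in H^\infty(W)$,
\begin{itemize}
\item[(a)] the 1-form $(B\varphi)\,\d F$ is exact on $Y$, and
\item[(b)] $\varphi+B\varphi$ extends from $W$ to a meromorphic
function on $U$ with no pole outside $x_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $n=2g+2\deg\Delta$. Let $E$ be the space of pairs $(v,b)$ such that
$z^nv\in H^\infty(U)$, $b\in H^\infty(Y)$, and $b\,\d F$ is exact on $Y$.
Exactness is preserved under uniform limits, so $E$ is a Banach space with
the norm $\|z^nv\|_U+\|b\|_Y$. We claim that the bounded operator
\[
   \Lambda\colon E\to H^\infty(W),\qquad \Lambda(v,b)=(v-b)|_W,
\]
is surjective.

Let $\varphi\in H^\infty(W)$. The only pole of $z^d\,\d F$ in $U$ is a
simple pole at $x_0$. So for a suitable $c\in\C$ the form
$(\varphi-cz^d)\,\d F$ has integral zero around the annulus $W$, and hence
has a primitive on $W$. Apply (A) to this primitive and the divisor
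$D=nx_0-2\Delta$, which has degree $2g$ and is supported outside $Y$.
We obtain
\[
   (\varphi-cz^d)\,\d F=\d s-\d w \quad\text{on } W,
\]
with $s\in\cO_D(U)$ and $w$ holomorphic on $Y$. Set
\[
   v=cz^d+\frac{\d s}{\d F},\qquad b=\frac{\d w}{\d F}.
\]
Then $\varphi=v-b$ on $W$, the function $b$ is holomorphic on $Y$, and
$b\,\d F$ is exact. At a zero of $\d F$ of order $k\ge 1$, the form $\d s$
vanishes to order at least $2k-1\ge k$. At $x_0$ it has a pole of order at
most $n+1$, while $\d F$ has a pole there. Thus $z^nv$ is holomorphic on $U$.

To check boundedness, fix $t\in(1,r)$. The function $b$ is bounded on the
compact set $X\setminus\{|z|<t\}$, and also on $\{1<|z|\le t\}$, where it
equals $v-\varphi$. So $b$ is bounded on $Y$. Then $v=\varphi+b$ is bounded
on $W$, so $z^nv$ is bounded on $U$. This proves the claim.

A pair in $\ker\Lambda$ defines a meromorphic function on $X$ with divisor
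$\ge -nx_0$. Hence $\ker\Lambda$ is finite dimensional and has a closed
complement. By Banach's bounded inverse theorem, $\Lambda$ has a bounded
linear right inverse $\varphi\mapsto(v,b)$. Take $B\varphi=b$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
\label{Proof-T1}
The function $\d F/\d z$ is holomorphic and zero-free on an annulus
containing $\overline W$. On that annulus we can therefore write
\begin{equation}
\label{eq:psi}
   \d F=z^me^{\psi}\,\d z
\end{equation}
with $m\in\Z$ and $\psi$ holomorphic. The Laurent series of $\psi$
converges uniformly on $\overline W$.

Let $B$ be the operator of Proposition \ref{P1}. For
$\varphi\in H^\infty(W)$ with $\|B\varphi\|_Y<1$, define
$\Phi(\varphi)\in H^\infty(W)$ by
\[
   \Phi(\varphi)=\varphi+B\varphi-\log(1+B\varphi)
   =\varphi+\tfrac12(B\varphi)^2-\tfrac13(B\varphi)^3+\cdots.
\]
The map $\Phi$ is holomorphic, it fixes $0$, and its derivative at $0$ is
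the identity. By the inverse function theorem in Banach spaces, its image
contains a neighborhood of $0$. So if $p$ is a sufficiently long partial
sum of the Laurent series of $\psi$, then $\psi-p=\Phi(\varphi)$ for some
$\varphi$. With $b=B\varphi$, this equation reads
\[
   \psi+\log(1+b)=p+\varphi+b \quad\text{on } W.
\]
By (b), the right side extends to a meromorphic function $h$ on $U$ with
no pole outside $x_0$. Exponentiating and using (\ref{eq:psi}), we get
\begin{equation}
\label{eq:match}
   (1+b)\,\d F=z^me^{h}\,\d z \quad\text{on } W.
\end{equation}

The left side of (\ref{eq:match}) has no zeros on $Y$ because
$\|b\|_Y<1$, and by (a) it has a primitive $f$ on $Y$. The right side is
holomorphic and zero-free on the punctured disc $U\setminus\{x_0\}$.
Being exact on $W$, it has residue zero at $x_0$. It therefore has a
primitive on $U\setminus\{x_0\}$, which we choose to agree with $f$ on the
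connected set $W$. Thus $f$ extends to a holomorphic function on $R$
without critical points.

Finally, since $h$ is meromorphic at $x_0$, there are $C,k>0$ such that
$|z^me^{h(z)}|\le\exp(C|z|^{-k})$ for $0<|z|\le1$. Integrating along the
radius from $z/|z|$ to $z$ gives
\[
   |f(z)|\le\max_{|\zeta|=1}|f(\zeta)|+\exp(C|z|^{-k}),\qquad 0<|z|\le1.
\]
Hence (\ref{eq:fo}) holds with $\mu=k+1$, and Theorem \ref{T1} is proved.
\qed

\section{Concluding remarks}
The same argument gives the version with prescribed periods
\cite[Theorem 4.1]{FO}. It is classical that each class in $H^1(X;\C)$ is
represented on $R$ by a meromorphic 1-form $\theta$ on $X$ with no pole
outside $x_0$. Adding $\d F$ if necessary, we may assume that $\theta$ does
have a pole at $x_0$. Its order is $d+1\ge2$ for some $d$, by the residue
theorem. Up to and including (\ref{eq:match}), we did not use the exactness
of $\d F$, so we may replace $\d F$ by $\theta$ and choose $\Delta$ and $z$
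accordingly. The two sides of (\ref{eq:match}) then define a zero-free
holomorphic 1-form $\omega$ of finite order on $R$. The difference
$\omega-\theta$ equals $b\,\theta$ on $Y$, so it is exact there, and its
primitive extends over $U\setminus\{x_0\}$ as before. Thus $\omega$
represents the given class.

The proof depends on the fact that the critical points of $F$ form a finite
set and so fit into one disc. We make no claim about the corresponding
question for affine algebraic manifolds of higher dimension
\cite[Problem 4.2]{FO}.

\end{document}
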